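# Strongly reflective prolate-spheroidal operators and the Segal–Wilson Grassmannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casper, Grünbaum, Yakimov and Zurrián proved that the half-line integral operator of every adelic KP wave function reflects a differential operator on a dense subspace. We study these integral operators on the whole Segal–Wilson Grassmannian.

Our first theorem extends reflectivity, by a closed formula, to the rational Grassmannian and so to non-bispectral solitons. It also decides reflectivity for all planes commensurable with the base plane. Our second and main theorem shows that adelic wave functions have a stronger property: a suitable operator is reflected on its maximal domain and, in the Fourier picture, commutes as a closed operator. Conversely, either property, for a single pair of endpoints, forces a wave function to be adelic up to normalization. Our third theorem gives, for every Segal–Wilson wave function, explicit generalized eigenfunctions of the time-band limiting operator and its spectrum in terms of the zeros of a tau function.

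## 1 Background

### 1.1 Commuting and reflected differential operators

The spectral analysis of the sinc and Airy kernels rests on commuting differential operators [12, 13]. The search for an explanation led to the bispectral problem [6], whose rank one solutions form Wilson's adelic Grassmannian $\mathrm{Gr}^{\rm ad}$ [15]. Commuting operators for self-adjoint bispectral functions were constructed in [5].

The main theorem of [3], proved in detail in [4], covers every $\psi\in\mathrm{Gr}^{\rm ad}$. It states that the operator $T$ on $[t,\infty)$ with kernel $\int_s^\infty\psi(x,z)\psi^*(x,w)\,dx$ satisfies
$$R(z,\partial_z)\circ T=T\circ R(-z,-\partial_z)\tag{1}$$
on a dense subspace, for some nonconstant differential operator $R$. The operator $R$ is found by a dimension count in the Fourier algebra of $\psi$.

This leaves three questions. Is bispectrality needed? Can (1) hold on the maximal domain, a problem set aside in [4]? Does $R$ help to diagonalize the integral operators? We answer them in Theorems 1–3.

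### 1.2 The Segal–Wilson Grassmannian

We recall standard facts from [11]. Let $S=\{|z|=\rho\}$, and split $L^2(S)=H_+\oplus H_-$ into nonnegative and negative powers of $z$. The Grassmannian $\mathrm{Gr}$ consists of the closed subspaces $W$ whose projection to $H_+$ is Fredholm of index zero and whose projection to $H_-$ is compact. The elements of $W$ that are meromorphic at $\infty$ form a dense subspace $W^{\rm alg}$. After enlarging $S$ slightly, we may assume that $W$ comes from a circle of radius $\rho_0<\rho$. Put $\Omega=\{|z|>\rho_0\}\cup\{\infty\}$.

Let $g$ be holomorphic and nowhere zero on $|z|\le\rho$, with $g(0)=1$. The plane $V=g^{-1}W$ is **transversal** if $V\cap H_-=0$, or equivalently if the tau function $\tau_W(g)$ is nonzero. It is then the graph of an operator $\mathsf A:H_+\to H_-$, which depends meromorphically on holomorphic parameters in $g$.

The **Cauchy kernel** of $V$ (cf. [7]) is
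$$C_V(z,\eta)=\frac1{z-\eta}+A_V(z,\eta),\qquad A_V(\cdot,\eta)=\mathsf A\big((\cdot-\eta)^{-1}\big).$$
The function $A_V$ is holomorphic on $\Omega\times\Omega$ and vanishes when either variable is $\infty$. For $|\eta|>\rho$ we have $C_V(\cdot,\eta)\in V$. Moreover,
$$f\in V\iff \oint_S C_V(z,\eta)f(\eta)\,d\eta=0\quad\text{for all }|z|>\rho,\tag{2}$$
because the integral equals $2\pi i(f_--\mathsf Af_+)(z)$.

Put $m_V(z)=-\lim_{\eta\to\infty}\eta\, C_V(z,\eta)$ and $m_V^*(\eta)=\lim_{z\to\infty}z\,C_V(z,\eta)$. Both equal $1$ at $\infty$. By transversality,
$$f\in V\text{ holomorphic on }\Omega\ \Longrightarrow\ f=f(\infty)\,m_V.\tag{3}$$
With the signs of [3], the wave function and its adjoint are
$$\psi(x,z)=e^{-xz}m_{e^{xz}W}(z),\qquad \psi^*(x,w)=e^{-xw}m^*_{e^{xz}W}(-w).$$
Applying (3) to $e^{x(z-\eta)}\partial_x\big[e^{-x(z-\eta)}C_{e^{xz}W}(z,\eta)\big]$ gives the differential Fay identity [14]:
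$$\psi(x,z)\psi^*(x,w)=-\partial_x\big[e^{-x(z+w)}C_{e^{xz}W}(z,-w)\big].\tag{4}$$

### 1.3 The rational and adelic Grassmannians

A plane $W$ is **rational** if $\tilde qH_+\subset W\subset q^{-1}H_+$ for polynomials $q,\tilde q$ with zeros inside $S$. All multi-solitons arise from rational planes. The plane is **adelic** if, up to Wilson's normalizing rational factor, $W^{\rm alg}$ is cut out of $\mathbb C[z]$ by finitely many linear conditions, each involving derivatives at one point only.

By [16], adelic planes correspond to pairs of $n\times n$ matrices, $n\geq 0$, with $ZX-XZ+I=vu$ for a column $v$ and a row $u$. We take the spectrum of $Z$ inside $|z|<\rho_0$. Put $X_g=X+(g'/g)(Z)$. In our signs, Wilson's formulas say that $\tau_W(g)$ is a nowhere vanishing multiple of $\det X_g$, and that
$$m_{g^{-1}W}(z)=1-u(z-Z)^{-1}X_g^{-1}v.\tag{5}$$

## 2 Integral operators and points of $\mathrm{Gr}$

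### 2.1 Reflectivity and strong reflectivity

Call a real pair $(s,t)$ **admissible** if $t>\rho$ and $V=e^{sz}W$ is transversal. Fix such a pair, write $C=C_V$ and $A=A_V$, and define
$$K(z,w)=e^{-s(z+w)}C(z,-w).$$
By (4), $K=\int_s^\infty\psi\psi^*dx$ for $\operatorname{Re}(z+w)>0$ whenever $A_{e^{xz}W}$ is regular and polynomially bounded on $x\ge s$. This covers the kernels of [3], as well as multi-solitons whose tau function is a sum of positive exponential terms.

On $(t,\infty)$, let $T$ be the operator with kernel $K(z,w)$, and let $U$ be the singular integral operator with kernel $\frac1{2\pi}K(-i(z+i0),iw)$. For the wave functions of [3, Theorem 3], $2\pi U=E_\psi E_\psi^*$, where $(E_\psi f)(z)=\int_s^\infty\psi(x,-iz)f(x)\,dx$.

**Definition 1.** Let $R$ have meromorphic coefficients on $\Omega$ with no poles on $\pm[t,\infty)$.

(i) $T$ **reflects** $R$ if (1) holds on $C_c^\infty[t,\infty)$. No boundary condition is imposed at $t$.

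(ii) $T$ **strongly reflects** $R$ if (1) holds for every $f$ such that $f$ and the distribution $R(-z,-\partial_z)f$ lie in $L^2((t,\infty),e^{-2sz}dz)$.

The weight is the one built into $K$. For $s\geq0$, condition (ii) covers every realization of $R(-z,-\partial_z)$ in $L^2(t,\infty)$.

**Definition 2.** Let $R$ have smooth coefficients on $(t,\infty)$. We say that $U$ **strongly commutes** with $R$ if $U\mathbf R\subset\mathbf RU$ for some closed operator $\mathbf R$ in $L^2(t,\infty)$ lying between the minimal and maximal realizations of $R$.

Both pictures reduce to one Cauchy transform. Put $b=-t$ in the Laplace picture and $b=-it$ in the Fourier picture. Let $\Gamma=\{b\sigma:\sigma\ge1\}$, oriented outwards, and let $\Gamma^\circ=\Gamma\setminus\{b\}$. Set
$$\xi=z-b,\qquad \zeta=1-z/b,\qquad\theta=\xi\partial_z,\qquad (\mathcal Cf)(z)=-\frac1{2\pi i}\int_\Gamma C(z,\eta)f(\eta)\,d\eta .$$
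Subscripts $\pm$ now denote boundary values from the left and right of $\Gamma$, so $(\mathcal Cf)_+-(\mathcal Cf)_-=f$. Then
$$T[e^{sw}f(-w)]=2\pi i\,e^{-sz}(\mathcal Cf)(z),\qquad U[e^{isw}f(-iw)]=e^{isz}(\mathcal Cf)_+(-iz).\tag{6}$$
We identify $U$ with the operator $f\mapsto(\mathcal Cf)_+$ on $L^2(\Gamma)$.

For $D=e^{sz}Re^{-sz}$, identity (1) reads $D\mathcal Cf=\mathcal CDf$. It holds on $C_c^\infty(\Gamma^\circ)$ exactly when
$$D_zC(z,\eta)=D^\dagger_\eta C(z,\eta),\tag{7}$$
where $\dagger$ is the formal transpose. If the bilinear concomitant of $D$ also vanishes at $b$, then $T$ reflects $R$. The operators whose concomitant vanishes at $b$ form an algebra containing $\xi$, $\theta$ and $\partial_z\xi\partial_z$.

### 2.2 First general theorem – reflection without bispectrality

A function is **holonomic** if it satisfies a nonzero linear differential equation with polynomial coefficients.

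**Theorem 1.** *Let $W\in\mathrm{Gr}$ and let $(s,t)$ be admissible.*

*(i) Suppose that $\tilde qH_+\subset W\subset q^{-1}H_+$. Put $d=\deg q$ and $\tilde d=\deg\tilde q$, with $d+\tilde d\ge1$. Then $T$ reflects*
$$R=\tilde q(z)\,(z+t)^{d}\,(\partial_z+s)^{d+\tilde d}\,(z+t)^{\tilde d}\,q(z).$$

*(ii) More generally, suppose that $W\cap H_+$ has finite codimension in $H_+$, so that $A=\sum_{i=1}^kf_i(z)g_i(\eta)$ with $k$ minimal. Then $T$ reflects a nonconstant differential operator if and only if all $f_i$ and $g_i$ are holonomic.*

*Proof.* (i) Put $N=d+\tilde d$, $Q=\xi^{\tilde d}q$ and $\tilde Q=\xi^d\tilde q$, so that $D=\tilde Q\partial_z^NQ$. Since $\xi^d\partial_z^N\xi^{\tilde d}$ is a polynomial in $\theta$, the concomitant vanishes at $b$.

The function $qA(\cdot,\eta)$ lies in $H_+$ and is $O(z^{d-1})$. Hence $QA(\cdot,\eta)$ is a polynomial of degree less than $N$, and $D_zA=0$. By (2), $C(z,\cdot)$ annihilates $\tilde qH_+$, so $\tilde qA(z,\cdot)\in H_+$. In the same way, $D^\dagger_\eta A=0$. Finally, since $Q$ and $\tilde Q$ have degree $N$,
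$$D_z\frac1{z-\eta}=\frac{(-1)^NN!\,\tilde Q(z)Q(\eta)}{(z-\eta)^{N+1}}=D^\dagger_\eta\frac1{z-\eta}.$$
This proves (7).

(ii) Suppose that the functions are holonomic. Choose nonzero $D_1,D_2\in\mathbb C[\xi][\theta]$ with $D_1f_i=0$ and $D_2^\dagger g_i=0$ for all $i$, and put $D=D_2(\partial_z\xi\partial_z)^ND_1$. Its concomitant vanishes at $b$, and $D_zA=D_\eta^\dagger A=0$. For large $N$, the operator $D$ is a combination of monomials $\xi^i\partial_z^j$ with $i\le j$, hence a polynomial in $\partial_z$ and $\theta$. Both of these satisfy (7) for the kernel $(z-\eta)^{-1}$, and so does $D$.

Conversely, assume (7) for a nonconstant $D$. Then the kernel $\Delta=(D_z-D_\eta^\dagger)(z-\eta)^{-1}$ has finite rank. Integrating it against polynomials $h$ over a large circle shows that the map
$$h\mapsto\text{the part of }Dh\text{ with negative powers of }z\text{ at }\infty$$
has finite rank. The operators with this property form a vector space that is stable under $[\,\cdot\,,z]$ and contains all operators with rational coefficients. So the leading coefficient of $D$ has a Hankel operator of finite rank, and it is rational by Kronecker's theorem. By induction, all coefficients of $D$ are rational.

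Thus $\Delta$ is a finite sum of products of rational functions, and (7) gives $Df_i\in\operatorname{span}(f_j)+\mathbb C(z)$. Some nonzero polynomial in $D$ therefore sends every $f_i$ to a rational function. Hence the $f_i$ are holonomic. The same argument applies to the $g_i$. ∎

**Example 1.** The KdV soliton $\psi=e^{-xz}(z+\kappa\tanh\kappa x)/(z+\kappa)$, with $\kappa>0$, is not bispectral. Its kernel is
$$K(z,w)=e^{-s(z+w)}\Big(\frac1{z+w}+\frac{\kappa(\tanh\kappa s-1)}{(z+\kappa)(w+\kappa)}\Big),$$
and $T$ reflects $(z-\kappa)(z+t)(\partial_z+s)^2(z+t)(z+\kappa)$.

### 2.3 Second general theorem – a characterization of $\mathrm{Gr}^{\rm ad}$

The principal branch of $\zeta^\lambda$ is holomorphic off $\Gamma$, so it defines a KP flow, the Miwa shift. Put
$$V_\lambda=\zeta^{-\lambda}V,\qquad\tau(\lambda)=\tau_V(\zeta^\lambda),\qquad m(\lambda,z)=m_{V_\lambda}(z),\qquad\varphi_\lambda=\zeta^\lambda m(\lambda,\cdot)\in V.$$
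The function $\tau$ is entire and $\tau(0)\ne0$. The $\varphi_\lambda$ span a dense subspace of $V$, because for generic $\lambda$ the functions $\zeta^km(\lambda+k,\cdot)$, $k\ge0$, form a basis of $V_\lambda^{\rm alg}$.

For adelic $W$, put $B=Z-b$ and $M=(s-X)B$. By (5), the zeros of $\tau$ are the eigenvalues of $M$, and
$$m(\lambda,z)=1-uB(\xi-B)^{-1}(\lambda-M)^{-1}v.\tag{8}$$

**Theorem 2.** *(i) Let $W$ be adelic and $(s,t)$ admissible. For every nonconstant polynomial $p$ with $p(M)=p(M-I)$, there is a differential operator $D_p$ of order $\deg p$, with rational coefficients, such that $D_p\varphi_\lambda=p(\lambda)\varphi_\lambda$. Moreover:*

- *for $b=-t$, $T$ strongly reflects $e^{-sz}D_p(z,\partial_z)e^{sz}$;*
- *for $b=-it$, $U$ strongly commutes with $e^{isz}D_p(-iz,i\partial_z)e^{-isz}$.*

*One can always take $\deg p=n+1$. If no two eigenvalues of $M$ differ by $1$, these are all the nonconstant operators with the respective property, and $n+1$ is their least order.*

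*(ii) Conversely, let $W\in\mathrm{Gr}$. Suppose that, for one admissible pair $(s,t)$, either $T$ strongly reflects or $U$ strongly commutes with a nonconstant differential operator. Then*
$$\psi(x,z)=g(z)\,\psi_{W'}(x,\tilde z(z))$$
*for some $W'\in\mathrm{Gr}^{\rm ad}$ and convergent series $g=1+O(z^{-1})$, $\tilde z=z+O(z^{-1})$.*

A change of normalization $g$ and of spectral parameter $\tilde z$ are the usual trivial equivalences of the bispectral problem. Modulo these, each strong property characterizes $\mathrm{Gr}^{\rm ad}$. The proof is in Section 4.

**Remark 1.** The functions (8), and the fact that $\varphi_\lambda$ satisfies differential equations in $z$ for adelic $W$, are due to Haine and Iliev [9] and Haine [8]. They arose there in the difference-differential bispectral problem. Their relation to $T$ and $U$, and the converse (ii), are the contributions of this paper.

**Remark 2.** The condition $t>\rho$ ensures that $K$ is defined for a general plane. For the operators in Theorems 1(i) and 2(i), (7) is an identity of rational functions in $z,\eta,b$. These operators therefore keep their reflection and commutation properties for every $t>0$ for which the contours avoid the zeros of $q\tilde q$, respectively the spectrum of $Z$.

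## 3 The Laplace and Fourier pictures

### 3.1 Third general theorem – eigenfunctions and spectrum

The function $\mu(\lambda)=(1-e^{2\pi i\lambda})^{-1}$ maps $\{|\operatorname{Re}\lambda|<\frac12,\ \lambda\ne0\}$ bijectively onto $\mathbb C\setminus[0,1]$. It maps each boundary line of the strip onto $(0,1)$.

**Theorem 3.** *Let $W\in\mathrm{Gr}$ and let $(s,t)$ be admissible.*

*(i) Suppose that $-1<\operatorname{Re}\lambda<0$ and $\tau(\lambda)\neq0$. For $b=-t$,*
$$T\big[e^{sw}(w-t)^\lambda m(\lambda,-w)\big]=-\frac{\pi}{\sin\pi\lambda}\,e^{-sz}(z+t)^\lambda m(\lambda,z).$$
*For $b=-it$, the function $f_\lambda=e^{isz}(z-t)^\lambda m(\lambda,-iz)$ satisfies $Uf_\lambda=\mu(\lambda)f_\lambda$ pointwise.*

*(ii) With $b=-it$, the spectrum of $U$ on $L^2(t,\infty)$ is*
$$[0,1]\ \cup\ \{\mu(\lambda):\tau(\lambda)=0,\ |\operatorname{Re}\lambda|<\tfrac12\}.$$
*The first set is the essential spectrum, and the second consists of eigenvalues.*

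*(iii) If $U$ is self-adjoint, it has no singular continuous spectrum. Its absolutely continuous part is simple and is diagonalized by the $f_\lambda$ with $\operatorname{Re}\lambda=-\frac12$.*

For $A=0$ this is classical [10]. The proof combines Carleman's reduction to a scalar Riemann–Hilbert problem [2] with the KP flow.

### 3.2 Proof of Theorem 3

*Step 1.* Let $F$ be holomorphic on $\Omega\setminus(\Gamma\cup\{\infty\})$ and continuous up to each side of $\Gamma^\circ$. Suppose that $F|_S\in V$, that $F=O(|\zeta|^{\epsilon-1})$ at $b$, and that $F=O(|\zeta|^{-\epsilon})$ at $\infty$, for some $\epsilon>0$. Then
$$F=\mathcal C(F_+-F_-).\tag{9}$$
To see this, apply the residue theorem to $C(z,\eta)F(\eta)$ on $\{|\eta|>\rho\}\setminus\Gamma$. The integral over $S$ vanishes by (2).

Since $\zeta_\pm^\lambda=e^{\mp i\pi\lambda}|\zeta|^\lambda$, the function $\varphi_\lambda$ has jump $-2i\sin(\pi\lambda)|\zeta|^\lambda m$. Part (i) follows from (6) and (9).

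*Step 2.* When $A=0$, the Mellin transform turns $U$ into multiplication by $\mu(\lambda)$ on $\operatorname{Re}\lambda=-\frac12$. In general, $A$ adds a Hilbert–Schmidt operator. So the essential spectrum is $[0,1]$, and $U-\mu$ is Fredholm of index zero for $\mu\notin[0,1]$.

Let $\mu=\mu(\lambda)$ with $|\operatorname{Re}\lambda|<\frac12$, and suppose that $Uf=\mu f$ with $0\neq f\in L^2$. Then $F=\mathcal Cf$ satisfies $F|_S\in V$ and $F_-=e^{2\pi i\lambda}F_+$. Hence $h=\zeta^{-\lambda}F$ extends holomorphically across $\Gamma^\circ$.

By the Cauchy–Schwarz inequality, $F=O(\operatorname{dist}(z,\Gamma)^{-1/2})$. The mean of $|h|$ over $|\zeta|=r$ is therefore $O(r^{-1/2-\operatorname{Re}\lambda})$, both as $r\to0$ and as $r\to\infty$. So $h$ is holomorphic at $b$ and vanishes at $\infty$. Thus $0\ne h\in V_\lambda\cap H_-$, and $\tau(\lambda)=0$.

Conversely, if $0\ne h\in V_\lambda\cap H_-$, the jump of $\zeta^\lambda h$ is an $L^2$ eigenfunction by (9). This proves (ii).

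*Step 3.* Now suppose that $\tau(\lambda)\ne0$, and let $\mathcal C_\lambda$ be the Cauchy transform of $V_\lambda$. For $k\in C_c^\infty(\Gamma^\circ)$ put $F=-\mu^{-1}\zeta^\lambda\mathcal C_\lambda(k/\zeta_-^\lambda)$. Its jump $f$ lies in $L^2$, and $F_+-\mu f=k$. By (9), $(U-\mu)f=k$. Hence
$$(U-\mu)^{-1}k=-\frac k\mu+\frac{|\zeta|^\lambda\big(\mathcal C_\lambda(|\zeta|^{-\lambda}k)\big)_+}{\mu(1-\mu)}.\tag{10}$$
Up to a scalar depending only on $\mu$, the last term has the kernel
$$G_\lambda(z,\eta)=|\zeta(z)/\zeta(\eta)|^\lambda\,C_{V_\lambda}(z,\eta).$$
As a function of $z$, the difference $\frac{z-b}{\eta-b}C_{V_{\lambda+1}}-C_{V_\lambda}$ lies in $V_\lambda$ and is holomorphic on $\Omega$. So (3) gives
$$G_{\lambda+1}-G_\lambda=|\zeta(z)|^\lambda m(\lambda,z)\cdot\frac{m^*_{V_{\lambda+1}}(\eta)}{|\zeta(\eta)|^{\lambda}(\eta-b)}.\tag{11}$$

By (10), the matrix elements of the resolvent between test functions extend continuously to both sides of $(0,1)$, apart from a discrete set. The two sides correspond to $\lambda$ and $\lambda+1$ with $\operatorname{Re}\lambda=-\frac12$.

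For self-adjoint $U$, Stone's formula now shows that the spectral measure is absolutely continuous off a countable set. Its density is a nonzero multiple of (11). Being positive and of rank one, this density is a positive multiple of $f_\lambda(z)\overline{f_\lambda(w)}$ in the original variables. This proves (iii). ∎

### 3.3 Examples

**Example 2.** Let $\psi=e^{-xz}(1+\frac1{xz})$ and $s,t>0$. Here $X=Z=0$ and $M=ist$. The only eigenvalue of $E_\psi E_\psi^*$ outside $[0,2\pi]$ is $2\pi/(1-e^{-2\pi st})$, with eigenfunction $e^{isz}(z-t)^{ist}/z$.

**Example 3.** Consider the KdV wave function of [6] studied in [3],
$$\psi=\frac{(x+z^{-1})^3-z^{-3}+r}{x^3+r}\,e^{-xz},\qquad r\in\mathbb R,\quad s^3+r>0,\quad t>0 .$$
Its tau function is $t_1^3-3t_3-r$. The Miwa shift has $t_1=-s-\lambda/b$ and $t_3=-\lambda/(3b^3)$. For $b=-it$ and $\lambda=i\kappa$, the equation $\tau(\lambda)=0$ becomes
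$$(\kappa-st)^3+\kappa=rt^3 .$$
It has one real root $\kappa_0$, which is positive. The other two roots satisfy $|\operatorname{Im}\kappa|\ge1$. Hence there is exactly one eigenvalue outside the essential spectrum, and
$$\|E_\psi\|^2=\frac{2\pi}{1-e^{-2\pi\kappa_0}}.$$
Two zeros of $\tau$ differ by $1$ only when $s=rt^2$. In all other cases the least order of a nonconstant strongly commuting operator is $4$.

## 4 Proof of Theorem 2

### 4.1 The adelic case

*Step 1. Construction of $D_p$.* The relation $ZX-XZ+I=vu$ gives
$$M':=M-vu=B(M-I)B^{-1}.$$
Let $\mathcal O$ be the ring of rational functions of $z$ that are regular outside the spectrum of $Z$, including at $\infty$. For $h\in\mathcal O[\lambda]$, define a row vector $\mathbf r_h$ and a function $\Phi[h]$ by
$$\mathbf r_h(\xi-B)=-u\,h(M')B,\qquad\Phi[h]=\zeta^\lambda\big(h+\mathbf r_h(\lambda-M)^{-1}v\big).$$
By (8), $\Phi[1]=\varphi_\lambda$.

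Write $\mathbf r=\mathbf r_h$ and $h_1=(\lambda+\theta)h+\mathbf rv$. Using $M'B=B(M-I)$ and $vuB=MB-B(M-I)$, we get
$$\begin{aligned}-uh_1(M')B&=(\theta\mathbf r)(\xi-B)+\xi\mathbf r+\mathbf r(\xi-B)(M-I)-\mathbf r\,vuB\\&=(\theta\mathbf r+\mathbf rM)(\xi-B).\end{aligned}$$
Hence $\theta\Phi[h]=\Phi[h_1]$. So $\theta^k\varphi_\lambda$ is $\Phi$ of a monic polynomial of degree $k$.

Next take $\mathbf r=\mathbf r_1$ and $h_p=p(\lambda)+\mathbf r\,(p(\lambda)-p(M))(\lambda-M)^{-1}v$. Since $vu=M-M'$, a telescoping sum gives
$$uh_p(M')=up(M')+\mathbf r\big(p(M)-p(M')\big).$$
Together with $(\mathbf r-u)B=\xi\mathbf r$ and $p(M-I)=p(M)$, this yields
$$-uh_p(M')B=\xi\,\mathbf r\,p(M-I)-\mathbf r\,p(M)B=\mathbf r\,p(M)(\xi-B).$$
Thus $p(\lambda)\varphi_\lambda=\Phi[h_p]$. Expanding $h_p$ in the monic polynomials above gives $D_p\in\mathcal O[\theta]$, of order $\deg p$ and with constant leading coefficient.

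By the Cayley–Hamilton theorem, any polynomial solution of $p(\lambda)-p(\lambda-1)=\det(\lambda-M)$ is allowed. It has degree $n+1$.

*Step 2. The maximal domain.* Let $D=D_p$, fix $|z|>\rho$, and put $\Delta(\eta)=(D_z-D_\eta^\dagger)C(z,\eta)$. The two terms have the same residue at $\eta=z$ against any holomorphic function, so $\Delta$ has no pole there. It vanishes at $\infty$, so $\Delta\in H_-$.

By (2) and $D\varphi_\lambda=p(\lambda)\varphi_\lambda$, we have $\oint_S\Delta\varphi_\lambda\,d\eta=0$. So $\Delta$ annihilates $V+H_-=L^2(S)$, which proves (7).

Under the unitary change to the variable $\log|\zeta|$, the operator $D$ on $\Gamma$ becomes an operator on $\mathbb R$. Its leading coefficient is constant, and its other coefficients are bounded with all derivatives. Its maximal domain is therefore the Sobolev space of order $\deg p$, and $C_c^\infty(\Gamma^\circ)$ is a core.

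On this core, (7) gives $D\mathcal Cf=\mathcal CDf$. For fixed $z\notin\Gamma$ both sides are continuous in the graph norm, which proves strong reflection. Taking boundary values gives $DUf=UDf$ on the core. Since $U$ is bounded, strong commutation follows by closure.

### 4.2 From the integral operator to an eigenvalue equation

Now let $W\in\mathrm{Gr}$, and let $D$ correspond under (6) to a nonconstant operator with either strong property. We show that, for $\lambda$ outside a discrete set,
$$D\varphi_\lambda=p(\lambda)\varphi_\lambda\tag{12}$$
for some scalar $p(\lambda)$.

*Step 3. The Fourier picture.* By the Neumann series, the closed realization of $D$ commutes with $(U-\mu)^{-1}$ for large $\mu$. Test this on functions with disjoint supports and use (10). We get $D_zG_\lambda=D^\dagger_\eta G_\lambda$ for $z\ne\eta$ and small $\lambda\neq0$, hence for all $\lambda$ by analytic continuation. The rank one kernel (11) then satisfies the same identity, which gives (12) on $\Gamma^\circ$.

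*Step 4. The Laplace picture.* Identity (7) holds. For generic $\eta$, its right side is holomorphic in $z$ near any given finite $z_0\in\Omega$. The functions $\partial_z^jC(z_0,\cdot)$ are linearly independent, so the coefficients of $D$ are holomorphic at $z_0$.

Near $b$, write $D=\sum_{j\ge-k}\xi^je_j(\theta)$ with polynomials $e_j$ and $e:=e_{-k}\ne0$. Suppose that $k\ge1$. Since $D\xi^{k-1}$ is holomorphic, $e$ vanishes at $k-1$, to some order $\nu\geq1$. Let $\kappa$ be a smooth cutoff on $\Gamma$ equal to $1$ near $b$, and put $f_\epsilon=\kappa|\xi|^\epsilon\xi^{k-1}$. Then
$$Df_\epsilon=e(k-1+\epsilon)\,\kappa|\xi|^\epsilon\xi^{-1}+h_\epsilon,$$
where $f_\epsilon$ and $h_\epsilon$ are holomorphic $L^2$-valued functions for $\operatorname{Re}\epsilon>-\frac12$. For $\operatorname{Re}\epsilon>\frac12$, strong reflection gives
$$D\mathcal Cf_\epsilon-\mathcal Ch_\epsilon=e(k-1+\epsilon)\,\mathcal C(\kappa|\xi|^\epsilon\xi^{-1}).$$
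The last factor continues meromorphically to $\epsilon=0$. It has a simple pole there, whose residue is a nonzero multiple of $C(z,b)$.

Apply $\partial_\epsilon^{\nu-1}$ at $\epsilon=0$. The function $f=\partial_\epsilon^{\nu-1}f_\epsilon|_{0}$ has $Df=\partial_\epsilon^{\nu-1}h_\epsilon|_0\in L^2$, so the left side becomes $D\mathcal Cf-\mathcal CDf=0$. The right side becomes a nonzero multiple of $C(z,b)$. This contradiction shows that $k\le0$.

The same argument applies at $\infty$, after the unitary substitution $f(\xi)\mapsto\xi^{-1}f(1/\xi)$. This substitution sends $\theta$ to $-\theta-1$ and preserves the form of $C$ up to sign.

Therefore $D=\sum a_j\theta^j$ with all $a_j$ holomorphic on $\Omega$. By (2) and (7), $D\varphi_\lambda\in V$. Applying (3) to $\zeta^{-\lambda}D\varphi_\lambda\in V_\lambda$ gives (12).

*Step 5. The form of $D$.* In either picture write $D=\sum_{j=0}^\ell a_j\theta^j$ with $a_\ell\not\equiv0$. The $\varphi_\lambda$ are linearly independent, since they have different exponents at $\infty$. Apply Cramer's rule to (12) for $\ell+1$ values of $\lambda$. The powers of $\zeta$ cancel, so the $a_j$ are meromorphic on $\Omega$ and are determined by $p$. Also $p$ is nonconstant, because $D-c$ has a finite-dimensional kernel for every constant $c$.

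Put $m_0(\lambda)=m(\lambda,b)$. If $\tau(\lambda)\ne0$ and $m_0(\lambda)=0$, then $m/\zeta\in V_{\lambda+1}\cap H_-$, so $\tau(\lambda+1)=0$. Hence $m_0\not\equiv0$.

Compare the most singular terms of (12) at $\infty$ and at $b$. A pole of some $a_j$ would give a nonzero polynomial vanishing for generic $\lambda$. So the $a_j$ are holomorphic at both points, and
$$p(\lambda)=\sum_j a_j(\infty)\lambda^j=\sum_j a_j(b)\lambda^j.\tag{13}$$

Let $G\subset\Omega$ be the complement of $b$, $\infty$, the poles of the $a_j$ and the zeros of $a_\ell$. Put $L=1+|p(\lambda)|^{1/\ell}$. On compact subsets of $G$, the vector $(L^{-j}\theta^j\varphi_\lambda)_{j<\ell}$ solves a first order system whose matrix is $O(L)$. Around a large circle this vector is multiplied by $e^{\pm2\pi i\lambda}$. Gronwall's inequality gives $|\operatorname{Im}\lambda|=O(L)$, so $\deg p=\ell$.

*Step 6. End of the proof of (i).* Let $W$ be adelic. The coefficient of $\xi^{-1}$ in (8) is $c(\lambda)=-uB(\lambda-M)^{-1}v$. The second term in the expansion of (12) at $\infty$ shows that $(p(\lambda)-p(\lambda-1))\,c(\lambda)$ is a polynomial.

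Suppose that $M$ and $M-I$ have disjoint spectra. A left eigenvector of $M$ annihilating $v$ would also be one of $M'$, with the same eigenvalue. If $M\mathbf e=\alpha\mathbf e$ with $\mathbf e\neq0$ and $uB\mathbf e=0$, then $MB\mathbf e=(\alpha-1)B\mathbf e$. Both are impossible.

So $v$ and $uB$ are cyclic for $M$, and the reduced denominator of $c$ is $\det(\lambda-M)$. It divides $p(\lambda)-p(\lambda-1)$. Therefore $p(M)=p(M-I)$, $D=D_p$ and $\deg p\ge n+1$.

### 4.3 The converse

We return to a general $W$ and normalize $p$ to be monic. We regard $m$ as a meromorphic function of $\lambda$ with values in the holomorphic functions on $\Omega$. The main task is to show that it has finitely many poles.

*Step 7. Location of the poles.* Let $\Lambda$ be the multiset of roots of all the polynomials $p(\lambda)-p(\lambda-k)$, $k\ge1$. Coefficientwise,
$$k^{-\ell}\big(p(k\nu)-p(k\nu-k)\big)=\nu^\ell-(\nu-1)^\ell+O(1/k).$$
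The roots are therefore $k/(1-\omega)+O(1)$, where $\omega^\ell=1$ and $\omega\neq1$. Since $\operatorname{Re}\frac1{1-\omega}=\frac12$, we obtain the following.

- All but finitely many points of $\Lambda$ lie in a sector $\Sigma=\{\operatorname{Re}\lambda\ge c_*|\lambda|\}$, with $c_*>0$, and satisfy $k\asymp|\lambda|$.
- Each annulus $j\le|\lambda|\le j+1$ contains a bounded number of points of $\Lambda$.
- All but finitely many roots of the polynomials $p(\lambda+k)-p(\lambda)$ lie in $-\Sigma$.

At a pole $\alpha$ of $m$, the leading Laurent coefficient vanishes at $z=\infty$ to some order $k\ge1$, because $m(\lambda,\infty)=1$. By (12) and (13), $p(\alpha)=p(\alpha-k)$. In the same way, working at $z=b$, every pole $\beta$ of $m/m_0$ satisfies $p(\beta+k)=p(\beta)$ for some $k\geq1$.

The function $m/m_0$ equals $1$ at $b$ and $1/m_0$ at $\infty$. Consequently:

$(*)$ Outside $-\Sigma$ and a bounded set, $m_0$ has no zeros, and $m$ and $m_0$ have the same poles with the same orders.

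*Step 8. Growth.* Define $\gamma$ near $\infty$ by $\theta\gamma=a_\ell^{-1/\ell}-1$ and $\gamma(\infty)=0$, using the root equal to $1$ at $\infty$. It continues analytically along every path in $G$. In the coordinate $y=\zeta e^\gamma$, with $\theta_y=y\partial_y=a_\ell^{1/\ell}\theta$, we have
$$D=p(\theta_y)+\sum_{j\ge1}y^{-j}p_j(\theta_y),\qquad\deg p_j<\ell .$$
The coefficients of $p_j$ grow at most geometrically in $j$. Write $e^{-\lambda\gamma}m=\sum_{k\geq0} c_k(\lambda)y^{-k}$. Then $c_0=1$ and
$$\big(p(\lambda)-p(\lambda-k)\big)c_k=\sum_{j=1}^kp_j(\lambda-k+j)\,c_{k-j}.\tag{14}$$
So each $c_k$ is rational and bounded at $\lambda=\infty$. The order of a pole of $m$ is at most its multiplicity in $\Lambda$.

By Step 7, there are $\delta>0$ and radii $r_j\in[j,j+1]$ such that the circles $|\lambda|=r_j$ stay at distance at least $\delta$ from $\Lambda$. On these circles,
$$|p(\lambda)-p(\lambda-k)|\ge c'(|\lambda|+k)^{\ell-1}$$
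with $c'>0$ independent of $j$ and $k$. Indeed, this polynomial has leading coefficient $\ell k$, and for large $k$ its roots are $O(k)$ with mutual distances $\asymp k$.

Induction in (14) gives $|c_k|\le C_1^k$ on the circles. So $e^{-\lambda\gamma}m$ is uniformly bounded there, for $z$ in a fixed neighborhood of $\infty$. Gronwall's inequality along paths in $G$, followed by the maximum principle in $z$, yields
$$|m(\lambda,z)|\le e^{O(r_j)}\quad\text{for }|\lambda|=r_j,\text{ locally uniformly in }z\in\Omega.\tag{15}$$

*Step 9. The poles are sparse.* Multiply $m_0$ by a rational function to obtain $m_1$, with all poles $\alpha$ in $\Sigma\setminus\{0\}$ and all zeros $\beta$ in $-\Sigma\setminus\{0\}$. There are $O(r)$ poles in $|\lambda|\le r$. By (15) and Jensen's formula, the mean of $\big|\log|m_1|\big|$ over $|\lambda|=r_j$ is $O(r_j)$.

The Poisson–Jensen formula, differentiated at $0$, reads
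$$\frac{m_1'(0)}{m_1(0)}=\frac1{\pi r}\int_0^{2\pi}\log|m_1(re^{i\vartheta})|\,e^{-i\vartheta}d\vartheta+\sum_{|\alpha|<r}\frac{1-|\alpha|^2/r^2}{\alpha}-\sum_{|\beta|<r}\frac{1-|\beta|^2/r^2}{\beta}.$$
For $r=r_j$ the integral term is bounded. Every pole and every zero contributes a positive real part. Hence $\sum1/|\alpha|<\infty$.

By $(*)$, the product $\chi(\lambda)=\prod(1-\lambda/\alpha)$ over the poles of $m$, counted with their orders, converges. It has exponential type zero. We will use the following consequence of Jensen's formula: every entire $f\not\equiv0$ of exponential type zero satisfies
$$\int_0^{2\pi}\big|\log|f(re^{i\vartheta})|\big|\,d\vartheta=o(r).\tag{16}$$

*Step 10. Propagation of type zero.* By (15), $\chi m$ is entire of exponential type in $\lambda$, locally uniformly on $\Omega$. By Step 8,
$$F(\lambda,z)=\chi(\lambda)e^{-\lambda\gamma(z)}m(\lambda,z)=\sum_kF_k(z)\lambda^k$$
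has type zero uniformly for $z$ near $\infty$.

Continue $\gamma$ along a path in $G$. The quantities $|k!F_k|^{1/k}$ are locally uniformly bounded along the path, and they tend to zero uniformly on an initial disc. By the three circles theorem, applied along a chain of discs, they tend to zero locally uniformly along the whole path. So every continuation of $F$ has type zero.

If $m(\cdot,z)\not\equiv0$, then (16) shows that at most one value of $\gamma(z)$ makes $F(\cdot,z)$ of type zero. It also bounds $|\gamma(z)|$ by a constant times the type of $\chi m(\cdot,z)$. Thus $\gamma$ is single-valued on $G$ and locally bounded on $\Omega$, so it is holomorphic on $\Omega$. By the maximum principle, $F$ has type zero locally uniformly on $\Omega$.

*Step 11. There are finitely many poles.* Suppose that $m$ has poles $\alpha\to\infty$. By Step 7, $F(\alpha,\cdot)$ vanishes at $\infty$ to an order $k\asymp|\alpha|$. The Schwarz lemma on $|z|\ge\rho$ gives
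$$\log|F(\alpha,b)|\le-k\log(t/\rho)+o(|\alpha|).$$
On the other hand, by $(*)$ the function $F(\cdot,b)$ has no zeros in the disc $|\lambda-\alpha|\le c_*|\alpha|/2$. The mean value property on this disc, together with (16), gives $\log|F(\alpha,b)|\ge-o(|\alpha|)$. This is a contradiction.

So $\chi$ is a polynomial, of some degree $N$. Each $\chi c_k$ is then a polynomial of degree at most $N$. Hence $F=\sum_{k\le N}F_k\lambda^k$, with $F_N(\infty)\ne0$.

*Step 12. The spectral curve.* Near $\infty$ we have $\chi(\lambda)\varphi_\lambda=Py^\lambda$, where $P=\sum_k F_k\theta_y^k$. By (12), $DP=P\,p(\theta_y)$, so $\ker P$ is stable under $p(\theta_y)$. It therefore consists of **quasi-polynomials**, meaning finite combinations of the functions $y^\nu\log^jy$.

The $\theta_y$-Wronskian of a basis of $\ker P$ is a quasi-polynomial with single-valued logarithmic derivative. It thus equals $y^\nu q(y)$ for a nonzero polynomial $q$. The coefficients of $P_0=F_N^{-1}P$ are quasi-polynomials divided by $q$. Put
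$$\mathcal A=\{f\in\mathbb C[y]:q^{N+1}\text{ divides }f'\}.$$

For $f\in\mathcal A$ and $1\le i\le N$, the polynomial $\theta_y^if$ is divisible by $q^2$. So $[P_0,f]y^\lambda$ is $q$ times a quasi-polynomial. Variation of constants then gives a quasi-polynomial $h$ with $P_0h=-[P_0,f]y^\lambda$. Therefore
$$f(y)\,\chi(\lambda)\varphi_\lambda=P(fy^\lambda+h).$$
The right side is a finite combination of functions $\partial_\nu^j(\chi(\nu)\varphi_\nu)$, all of which lie in $V$. Since $y$ is holomorphic on $\Omega\setminus\{\infty\}$, the identity continues analytically to $S$. The $\varphi_\lambda$ span a dense subspace, so $f(y)V\subset V$. Thus $V^{\rm alg}$ is an $\mathcal A$-module.

*Step 13. The plane is adelic.* This last argument is the standard one of [1, 15]. The algebra $\mathcal A$ contains $q^{N+2}\mathbb C[y]$ and separates the points of $\mathbb C$. Its maximal ideals therefore correspond bijectively to the points $c\in\mathbb C$.

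The elements of $V^{\rm alg}$ of order at most $k$ form a space of dimension $k+1$. So $V^{\rm alg}$ is finitely generated of rank one over $\mathcal A$, and $J=m_V^{-1}V^{\rm alg}$ is a fractional ideal in $\mathbb C(y)$.

The module $J$ is the intersection of its localizations. Each of these lies between two powers of $(y-c)$ times the local ring $\mathbb C[y]_{(y-c)}$, and equals that local ring for all but finitely many $c$. So $J$ is defined by one-point conditions, and it is a rational multiple of an adelic plane.

Choose an affine function $\tilde z$ of $y$ with $\tilde z=z+O(z^{-1})$. Then $V^{\rm alg}=g_0\cdot V'^{\rm alg}$, where $V'$ is adelic in the variable $\tilde z$. Both planes have index zero, so we may take $g_0(\infty)=1$.

A wave function is determined by its algebraic plane, so $\psi_V(x,z)=g_0(z)\psi_{V'}(x,\tilde z)$. Since $W=e^{-sz}V$, part (ii) follows with $W'=e^{-s\tilde z}V'$ and $g=e^{s(\tilde z-z)}g_0$. ∎

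## 5 Concluding remarks

Within the Segal–Wilson Grassmannian, reflection on a dense subspace occurs far beyond the bispectral case. Adelic planes are distinguished by the existence of a differential operator that shares the generalized eigenfunctions of the time-band limiting operator, as the prolate-spheroidal operator does in the classical case.

Several questions are not settled here. We have classified ordinary reflectivity only for planes commensurable with $H_+$, and we do not claim that the order in Theorem 1(i) is minimal. Theorem 3 does not determine the eigenvalues of $U$ embedded in $[0,1]$. It also does not give the eigenvalues of $T$, which maps one explicit family of functions to a different one. Finally, the Airy and generic Bessel wave functions lie outside $\mathrm{Gr}$, so Theorem 2 does not apply to them.
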